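\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\F{\mathcal F}
\def\cE{\mathcal E}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{\Large\bf Backward Stochastic Partial Differential Equations with Lyapunov Condition and Unbounded Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{145mm}
{\bf Abstract.} Liu and Zhu solved backward SPDEs with locally monotone coefficients under a Lyapunov condition when the data are bounded. We prove that a strong solution exists as soon as the data have a finite moment of order $1+2\eps<2$, where $\eps$ is the constant in the Lyapunov condition. This order is optimal, and the local monotonicity constant may grow arbitrarily fast. Uniqueness can fail in this generality, and we give a sharp Osgood type criterion for it. As an application, the backward stochastic Navier-Stokes equation on the 2D torus is solved for every terminal value of finite mean energy.

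\vspace{3mm}
{\bf Keywords:} BSDE; SPDE; locally monotone; Lyapunov condition; unbounded terminal value
\end{minipage}
\end{center}

\section{Introduction}

Backward stochastic differential equations (BSDEs) with Lipschitz coefficients and square integrable data were solved by Pardoux and Peng \cite{PP90}. For monotone coefficients and $L^p$ data see \cite{BDHPS03}. For a forward equation, stopping times allow one to pass from such global conditions to local ones. For a backward equation this step is problematic, because the value of the solution at the stopping time is unknown. In the scalar case Briand and Hu \cite{BH06} overcame the difficulty by the comparison theorem, which is not available for systems.

For systems with locally Lipschitz coefficients, Bahlali \cite{B01} obtained existence and uniqueness under logarithmic bounds on the local constants. Bahlali, Essaky and Hassani \cite{BEH10} treat $L^p$ data, with a monotonicity constant of order $\log R$ and a Lipschitz constant in $z$ of order $\sqrt{\log R}$ on the ball of radius $R$. They also allow some superlinear growth in $z$, which we do not consider. Unbounded random constants are handled in \cite{ZLHF26} under exponentially weighted moment conditions. For merely continuous coefficients there are weak solutions, which need not be adapted to the noise (see \cite{BER05}).

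Backward stochastic partial differential equations (BSPDEs) from fluid dynamics have local constants of polynomial growth, and they have been studied for bounded data. We refer to \cite{QTY12,SY09} for the 2D Navier-Stokes equation. The work closest to ours is that of Liu and Zhu \cite{LZ20}. In a Gelfand triple $V\subset H\subset V^*$, under local monotonicity and a Lyapunov condition, they proved existence and uniqueness for terminal values in $L^\infty(\Omega;V)$. In their Remark 2.3 they attribute this restriction to the lack of a stopping time argument.

In this paper we determine what remains of their theorem for unbounded data. Existence holds with no additional assumption for terminal values in $L^2(\Omega;V)$, and even in $L^{1+2\eps}(\Omega;V)$, and the last exponent cannot be lowered. We need neither a bound on the growth of the local monotonicity constant nor compactness of the embedding $V\subset H$. To our knowledge this is new already for $V=H=\R^d$, $d\ge2$. Uniqueness, in contrast, may fail for square integrable data. We give a criterion for it in terms of the quantiles of the data and show that it is sharp. These results are proved in Section 2, and Section 3 contains applications.

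For existence we localize as in \cite{BH06}, and we replace comparison by convexity. The values that solutions can take at a stopping time form a set with convex closure, since the noise can be used to toss a coin immediately afterwards. This is in the spirit of Lyapunov's convexity theorem; see \cite{BER15} for a related effect for scalar BSDEs. We combine it with two classical devices: minimal invariant convex sets, as in Kirk \cite{K65}, and the Mittag-Leffler argument for inverse limits. The uniqueness proof is modelled on the iteration behind T\"acklind's uniqueness class for the heat equation \cite{T36}.

\section{Main Result}

Let $V\subset H\equiv H^*\subset V^*$ be a Gelfand triple of separable Hilbert spaces, with dual pairing $\<\cdot,\cdot\>$. Let $\{W_t\}_{t\ge0}$ be a cylindrical Wiener process on a separable Hilbert space $U\ne\{0\}$, with augmented natural filtration $\{\F_t\}$. The Hilbert-Schmidt norms of $L_2(U,H)$ and $L_2(U,V)$ are also written $\|\cdot\|_H$ and $\|\cdot\|_V$. We study the equation
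\begin{equation}\label{eq}
dX_t=-A(t,X_t,Z_t)dt+Z_tdW_t,\quad t\in[0,T],\qquad X_T=\xi .
\end{equation}
Here $\xi$ is $V$-valued and $\F_T$-measurable, and $A(\cdot,v,\phi)$ is a predictable $V^*$-valued process for each $(v,\phi)\in V\times L_2(U,V)$.

\medskip
(H0) Some orthonormal basis $\{e_i\}$ of $H$ is also an orthogonal basis of $V$.
\medskip

Put $H_n=\mathrm{span}\{e_i:i\le n\}$ and $P_ny=\sum_{i\le n}\<y,e_i\>e_i$ for $y\in V^*$. Then $P_n$ is the orthogonal projection onto $H_n$ both in $H$ and in $V$. Fix $\eps\in[0,\frac12)$, $K\ge0$, a predictable process $f\ge0$ with $\int_0^Tf_tdt<\infty$ a.s., and nondecreasing functions $\kappa,\rho:[0,\infty)\to[1,\infty)$. The following conditions are required for all $(t,\omega)$ and all values of the other arguments.

\medskip
(H1) (Hemicontinuity) $s\mapsto\<A(t,v_1+sv_2,\phi),v\>$ is continuous.

\medskip
(H2) (Local monotonicity) If $\|v_1\|_V\le R$ and $\|v_2\|_V\le R$, then
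\begin{multline}\label{mon}
\<A(t,v_1,\phi_1)-A(t,v_2,\phi_2),v_1-v_2\>\\
\le\kappa(R)\|v_1-v_2\|_H^2+\kappa(R)^{1/2}\|v_1-v_2\|_H\|\phi_1-\phi_2\|_H .
\end{multline}

(H3) (Lyapunov condition) For all $n$, $v\in H_n$ and $\phi\in L_2(U,H_n)$,
$$\<P_nA(t,v,\phi),v\>_V\le f_t+\eps\|\phi\|_V^2+K\|v\|_V^2 .$$

(H4) (Growth) $\|A(t,v,0)\|_{V^*}\le f_t^{1/2}+\rho(\|v\|_V)$.
\medskip

We say that (H2$'$) holds if \eqref{mon} is valid whenever $\|v_2\|_V\le R$, for all $v_1\in V$. The assumptions of \cite{LZ20} imply (H0)-(H4) and (H2$'$). (Completeness of $\{e_i\}$ in $V$ is used implicitly there.) To measure the data, set
$$\Psi_t(v)=\Big(1+e^{2Kt}\|v\|_V^2+2\int_0^te^{2Ks}f_sds\Big)^{1/2},\qquad\Lambda=\Psi_T(\xi),\qquad q=1+2\eps .$$
With the value $+\infty$ outside $V$, the function $\Psi_t$ is convex and lower semicontinuous on $H$. Note that $E\Lambda^p<\infty$ means $E\|\xi\|_V^p+E(\int_0^Tf_sds)^{p/2}<\infty$. If $E\Lambda^q<\infty$, let $\Lambda_t$ be the continuous version of $E[\Lambda^q|\F_t]^{1/q}$.

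\begin{dfn}
Let $\tau\le T$ be a stopping time. A solution on $[0,\tau]$ with terminal value $\zeta$ is a predictable pair $(X,Z)$ such that, almost surely, $X$ is continuous in $H$, $\sup_{t\le\tau}\|X_t\|_V+\int_0^\tau\|Z_s\|_V^2ds<\infty$, and
$$X_t=\zeta+\int_t^\tau A(s,X_s,Z_s)ds-\int_t^\tau Z_sdW_s\quad\text{in }V^*,\qquad t\le\tau .$$
For $\tau=T$ and $\zeta=\xi$ we speak of a solution of \eqref{eq}. It is called admissible if almost surely $\Psi_t(X_t)\le\Lambda_t$ for all $t$.
\end{dfn}

\begin{thm}\label{main}
Assume (H0)-(H4) and $E\Lambda^q<\infty$.

(i) BSPDE \eqref{eq} has an admissible solution such that, for every $p>q$,
\begin{equation}\label{est}
E\sup_{t\le T}\|X_t\|_V^p+E\Big(\int_0^T\|Z_s\|_V^2ds\Big)^{p/2}\le C_{p,\eps}E\Lambda^p .
\end{equation}

(ii) Let $\lambda_n=\inf\{r:P(\Lambda>r)\le2^{-n}\}$. If $E\Lambda^p<\infty$ for some $p>q$ and
\begin{equation}\label{osg}
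\sum_{n\ge1}\frac1{\kappa(\lambda_n+1)}=\infty,
\end{equation}
then the admissible solution is unique. If moreover (H2$'$) holds, it is the only solution with $E\sup_t\|X_t\|_H^r<\infty$ for some $r>1$.
\end{thm}

Both parts are sharp in the following sense.

\begin{thm}\label{sharp}
Let $T=1$ and $U=\R$.

(i) For each $\eps\in(0,\frac12)$ there are a Gelfand triple, a linear $A$ satisfying (H0)-(H4) and (H2$'$) with $\kappa=1$ and $f=K=0$, and $\xi\in\bigcap_{p<q}L^p(\Omega;V)$, such that \eqref{eq} has no solution with $E\sup_t\|X_t\|_H^r<\infty$ for any $r>1$.

(ii) Let $\kappa\ge1$ be nondecreasing. Let $\mu$ be a law on $[2,\infty)$ with finite mean whose quantiles $\lambda_n$, defined as above, satisfy
\begin{equation}\label{nosg}
\sum_{n\ge1}\frac1{\kappa(\lambda_n-2)}<\infty .
\end{equation}
Then for $V=H=\R^3$ there are a bounded deterministic $A$ satisfying (H0)-(H4) and (H2$'$) with this $\kappa$, $f=1$ and $K=\eps=0$, and a terminal value $\xi$, such that $\Lambda$ has law $\mu$ and \eqref{eq} has infinitely many admissible solutions. One may require either that $A$ does not depend on $\phi$, or that \eqref{mon} holds with $1$ in place of the first coefficient $\kappa(R)$.
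\end{thm}

\begin{rem}\label{rem}
(1) The case treated in \cite[Theorem 2.2]{LZ20} is $\Lambda\in L^\infty$, where \eqref{osg} holds trivially. Since $q<2$, Theorem \ref{main}(i) covers all $\xi\in L^2(\Omega;V)$ and $f\in L^1(\Omega\times[0,T])$.

(2) If $\kappa(r+1)\le C\kappa(r)$, as for powers and exponentials, then \eqref{nosg} is exactly the negation of \eqref{osg}. Sharpness refers to the class of equations with a given $\kappa$. A particular equation may have a unique solution without \eqref{osg}.

(3) Let $\kappa(r)=C(1+r)^a$ with $a>0$. Then \eqref{osg} holds if
$$E\exp\big(\delta\Lambda^a/\log(e+\Lambda)\big)<\infty\quad\text{for some }\delta>0,$$
since Markov's inequality gives $\lambda_n^a=O(n\log n)$. The logarithm cannot be raised to a power $b>1$. To see this, apply Theorem \ref{sharp}(ii) to the law of $2+(S\log^b(e+S))^{1/a}$ with $S$ exponentially distributed.

(4) If $\kappa(r)=O(\log r\,\log\log r)$, then \eqref{osg} holds for every $\Lambda\in L^p$, because $\lambda_n=O(2^{n/p})$.
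\end{rem}

We prepare the proofs with some consequences of the assumptions. Take $v_1=v+sw$ and $v_2=v$ in \eqref{mon}, divide by $s$ and let $s\downarrow0$. With (H1) and (H4) this gives, for $\|v\|_V\le R$,
\begin{equation}\label{lip}
\begin{split}
\|A(t,v,\phi_1)-A(t,v,\phi_2)\|_{V^*}&\le C_R\|\phi_1-\phi_2\|_H,\\
\|A(t,v,\phi)\|_{V^*}&\le f_t^{1/2}+C_R(1+\|\phi\|_H).
\end{split}
\end{equation}
If $v_n\to v$ in $V$ and $y$ is a weak limit point of $A(t,v_n,\phi)$, then (H2) gives $\<y-A(t,v-sw,\phi),w\>\le Cs\|w\|_H^2$ for small $s>0$, so $y=A(t,v,\phi)$. Thus $A$ is continuous in $(v,\phi)$ for the weak topology of $V^*$, and hence jointly measurable.

We use two known results. The first is It\^o's formula \cite[Theorem 4.2.5]{LR15}. Let $dX=-Ydt+ZdW$ with $X_0\in H$, where $X,Y,Z$ are square integrable on $\Omega\times[0,T]$ with values in $V$, $V^*$, $L_2(U,H)$. Then $X$ is continuous in $H$ and
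$$d\|X\|_H^2=(\|Z\|_H^2-2\<Y,X\>)dt+2\<X,ZdW\>_H.$$
By localization the formula applies to solutions and their differences. The second is a special case of \cite[Theorem 4.2]{BDHPS03}, in the form for cylindrical noise given in \cite[Lemma 2.4]{LZ20}.

\begin{lem}\label{fd}
Let $g(t,y,z)$, $(y,z)\in\R^N\times L_2(U,\R^N)$, be predictable, bounded, continuous in $y$ and uniformly Lipschitz in $z$, with $\<g(t,y,z)-g(t,y',z),y-y'\>\le C|y-y'|^2$. Then the BSDE with generator $g$ and a bounded terminal value has a unique square integrable solution.
\end{lem}

\begin{lem}\label{diff}
Let $(X,Z)$ and $(X',Z')$ be solutions on $[0,\tau]$, and $D=X'-X$. Suppose that $\|X_t\|_V\le R$ for $t<\tau$, and that either the same is true for $X'$ or (H2$'$) holds. Let $\gamma\in(1,2]$, $c=2+1/(\gamma-1)$ and $E\sup_{t\le\tau}\|D_t\|_H^\gamma<\infty$. Then $e^{c\kappa(R)(t\wedge\tau)}\|D_{t\wedge\tau}\|_H^\gamma$ is a submartingale. If $D=0$, then $Z=Z'$ a.e.
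\end{lem}

\begin{proof}
Let $h=\delta+\|D\|_H^2$ with $\delta>0$. Its quadratic variation has density at most $4h\|Z'-Z\|_H^2$. So the drift of $h^{\gamma/2}$ is at least
$$\frac\gamma2h^{\gamma/2-1}\Big((\gamma-1)\|Z'-Z\|_H^2-2\<A(t,X',Z')-A(t,X,Z),D\>\Big)\ge-c\kappa(R)h^{\gamma/2},$$
by \eqref{mon} and Young's inequality. Hence $e^{c\kappa(R)t}h_t^{\gamma/2}$, stopped at $\tau$, is a local submartingale with integrable supremum. Now let $\delta\downarrow0$. The last assertion follows from It\^o's formula for $\|D\|_H^2$.
\end{proof}

The next lemma is the theorem of \cite{LZ20} under our weaker assumptions, together with a conditional estimate. The approximation comes from \cite{QTY12,LZ20}, and the estimate is of the type used in \cite{BDHPS03,BEH10}.

\begin{lem}\label{loc}
Let $\tau\le T$ be a stopping time, and let $\zeta$ be $\F_\tau$-measurable with $\Psi_\tau(\zeta)\le R$ for a constant $R$. There is a unique solution on $[0,\tau]$ with terminal value $\zeta$ for which $\|X\|_V$ is bounded by a constant. With $\Gamma_t=E[\Psi_\tau(\zeta)^q|\F_t]^{1/q}\le R$, it satisfies
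\begin{equation}\label{apr}
\Psi_t(X_t)\le\Gamma_t\quad(t\le\tau),\qquad E\Big(\int_0^\tau\|Z_s\|_V^2ds\Big)^{p/2}\le C_{p,\eps}E\sup_t\Gamma_t^p\quad(p\ge1).
\end{equation}
\end{lem}

\begin{proof}
Uniqueness follows from Lemma \ref{diff}.

[Approximation]. Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, with $\chi=1$ on $[0,R]$ and $\chi=0$ on $[R+1,\infty)$. For $y\in H_N$ and $z\in L_2(U,H_N)$ put
$$\pi_Nz=\frac{Nz}{N\vee\|z\|_H},\qquad g_N(t,y,z)=1_{\{t\le\tau,\,f_t\le N\}}\chi(\|y\|_V)P_NA(t,y,\pi_Nz).$$
By \eqref{lip} and the weak continuity of $A$, this generator is bounded, continuous in $y$ and Lipschitz in $z$. To check monotonicity at $y_1,y_2$ we may assume $\|y_2\|_V\le R+1$. In obvious notation,
$$\chi_1A_1-\chi_2A_2=\chi_1(A_1-A_2)+(\chi_1-\chi_2)A_2.$$
The first term is controlled by (H2), since it vanishes for $\|y_1\|_V>R+1$, and the second by \eqref{lip}. Lemma \ref{fd} gives a solution $(X^N,Z^N)$ with terminal value $P_N\zeta$, and $X^N_\tau=P_N\zeta$. As $g_N$ is bounded, so are $X^N$ and $\int Z^NdW$ for each $N$.

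Let $F_t=\Psi_t(X_t^N)^2$ and $Q_t=\int_0^te^{2Ks}\|Z_s^N\|_V^2ds$. The right side of (H3) is nonnegative, so $g_N$ obeys the same bound. Hence on $[0,\tau]$
\begin{equation}\label{dF}
dF\ge(1-2\eps)dQ+dM,\qquad d\<M\>\le4F\,dQ,
\end{equation}
where $dM=2e^{2Kt}\<X^N,Z^NdW\>_V$. It follows that
$$dF^{q/2}\ge\frac q2F^{q/2-1}\big((q-1-2\eps)dQ+dM\big)=\frac q2F^{q/2-1}dM .$$
So $F^{q/2}_{t\wedge\tau}$ is a bounded submartingale, and $\Psi_t(X^N_t)\le\Gamma_t\le R$ on $[0,\tau]$. In particular the cutoff $\chi$ is inactive. With $\Gamma^*=\sup_t\Gamma_t$, \eqref{dF} and the Burkholder-Davis-Gundy inequality give
$$EQ_\tau^{p/2}\le C_{p,\eps}E\big[(\Gamma^*)^p+(\Gamma^*)^{p/2}Q_\tau^{p/4}\big].$$
The left side is finite, so Young's inequality yields \eqref{apr} for $(X^N,Z^N)$.

[Passage to the limit]. Put $A^N_t=1_{\{f_t\le N\}}A(t,X^N_t,\pi_NZ^N_t)$. By \eqref{lip}, both $A^N$ and $A(\cdot,X^N,Z^N)$ are bounded in $L^2(dt\times P;V^*)$ on $[0,\tau]$. Since $\|z-\pi_Nz\|_H\le\|z\|_H^2/N$ and $\int_0^\tau1_{\{f_t>N\}}dt\le R^2/N$, we get
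\begin{equation}\label{err}
E\int_0^\tau\|A^N_t-A(t,X_t^N,Z_t^N)\|_{V^*}dt\to0 .
\end{equation}
Along a subsequence, $X^N,A^N,Z^N$ converge weakly to some $\bar X,Y,Z$ in the spaces of predictable square integrable processes on $[0,\tau]$ with values in $V$, $V^*$, $L_2(U,V)$, and $X_0^N\to x$ weakly in $H$. Set $X_t=x-\int_0^{t\wedge\tau}Yds+\int_0^{t\wedge\tau}ZdW$. Taking weak limits in the equation gives $X=\bar X$ a.e.\ on $[0,\tau]$ and $X_\tau=\zeta$. So $X$ is continuous in $H$. The bounds \eqref{apr} define closed convex sets and therefore pass to the limit. The first one is obtained for a.e.\ $t$, and then for all $t\le\tau$ by lower semicontinuity.

It remains to identify $Y$. Let $c=3\kappa(R+1)$ and
$$I(X,Y,Z)=E\int_0^\tau e^{ct}\big(c\|X_t\|_H^2+\|Z_t\|_H^2-2\<Y_t,X_t\>\big)dt .$$
By It\^o's formula $I(X^N,A^N,Z^N)=Ee^{c\tau}\|P_N\zeta\|_H^2-\|X_0^N\|_H^2$, and likewise for the limit. Hence $\limsup I(X^N,A^N,Z^N)\le I(X,Y,Z)$. Let $v$ be predictable with $\|v\|_V\le R+1$. By (H2) and \eqref{err},
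$$\liminf_N I\big(X^N-v,\,A^N-A(\cdot,v,Z),\,Z^N-Z\big)\ge0.$$
When this quadratic form is expanded, all terms other than $I(X^N,A^N,Z^N)$ converge. Thus $I(X-v,Y-A(\cdot,v,Z),0)\ge0$. Take $v=X-sw$ with $w$ predictable and $\|w\|_V\le1$, divide by $s$ and let $s\downarrow0$. By (H1) and dominated convergence,
$$E\int_0^\tau e^{ct}\<Y_t-A(t,X_t,Z_t),w_t\>dt\le0.$$
As $w$ is arbitrary, $Y=A(\cdot,X,Z)$.
\end{proof}

For this solution and a stopping time $\sigma\le\tau$, write $\cE_{\sigma,\tau}(\zeta)=X_\sigma$. If also $\Psi_\tau(\zeta')\le R$, then Lemma \ref{diff} with $\gamma=2$ gives
\begin{equation}\label{stab}
\|\cE_{\sigma,\tau}(\zeta)-\cE_{\sigma,\tau}(\zeta')\|_H^2\le e^{3\kappa(R)T}E\big[\|\zeta-\zeta'\|_H^2\,\big|\,\F_\sigma\big].
\end{equation}
Because the expectation is conditional, this implies
\begin{equation}\label{local}
\cE_{\sigma,\tau}(1_G\zeta+1_{G^c}\zeta')=1_G\cE_{\sigma,\tau}(\zeta)+1_{G^c}\cE_{\sigma,\tau}(\zeta'),\qquad G\in\F_\sigma .
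\end{equation}
A set $B\subset L^2(\F_\tau;H)$ is called \emph{decomposable} if $1_G\zeta+1_{G^c}\zeta'\in B$ for all $\zeta,\zeta'\in B$ and $G\in\F_\tau$. The next two lemmas are the core of the existence proof.

\begin{lem}\label{conv}
Let $\sigma\le\tau\le T$ be stopping times and let $B\subset L^2(\F_\tau;H)$ be decomposable. Suppose that $\Psi_\tau(\zeta)\le R$ for all $\zeta\in B$, and that any two elements of $B$ agree on $\{\sigma=\tau\}$. Then the closure of $\cE_{\sigma,\tau}(B)$ in $L^2(\F_\sigma;H)$ is decomposable and convex.
\end{lem}

\begin{proof}
Decomposability follows from \eqref{local}. Let $\zeta,\zeta'\in B$, with solutions $X,X'$. It suffices to show that $\frac12(X_\sigma+X'_\sigma)$ lies in the closure.

Let $\beta$ be a real coordinate of $W$. For $\delta>0$ put $\sigma_\delta=(\sigma+\delta)\wedge\tau$ and $G=\{\beta_{\sigma_\delta}>\beta_\sigma\}\in\F_{\sigma_\delta}$. By the strong Markov property, $p_\delta=P(G|\F_\sigma)$ satisfies
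$$E\big[1_{\{\sigma<\tau\}}|p_\delta-\tfrac12|\big]\le P(\sigma<\tau<\sigma+\delta)\to0\qquad(\delta\downarrow0).$$
Let $(X^\delta,Z^\delta)$ be the solution with terminal value $1_G\zeta+1_{G^c}\zeta'\in B$. By \eqref{local} at time $\sigma_\delta$,
$$X^\delta_\sigma=E\Big[1_GX_{\sigma_\delta}+1_{G^c}X'_{\sigma_\delta}+\int_\sigma^{\sigma_\delta}A(s,X_s^\delta,Z_s^\delta)ds\,\Big|\,\F_\sigma\Big].$$
By \eqref{lip} and \eqref{apr} the integral is $O(\delta^{1/2})$ in $L^2(\Omega;V^*)$. The processes $X,X'$ are bounded and continuous in $H$. Hence $X^\delta_\sigma-p_\delta X_\sigma-(1-p_\delta)X'_\sigma\to0$ in $L^2(\Omega;V^*)$. Since $X_\sigma=X'_\sigma$ on $\{\sigma=\tau\}$, we obtain $X^\delta_\sigma\to\frac12(X_\sigma+X'_\sigma)$ in $L^2(\Omega;V^*)$. All these variables are bounded by $R$ in $V$, and $\|v\|_H^2\le\|v\|_V\|v\|_{V^*}$. So the convergence holds in $L^2(\Omega;H)$.
\end{proof}

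\begin{lem}\label{glue}
Let $\tau_0\le\tau_1\le\dots\le T$ be stopping times and $\Phi_k=\cE_{\tau_k,\tau_{k+1}}$. Let $B_k\subset L^2(\F_{\tau_k};H)$ be nonempty, closed, convex and decomposable. Suppose that for every $k$:

(a) there is a constant $R_k$ with $\Psi_{\tau_k}(\zeta)\le R_k$ for all $\zeta\in B_k$;

(b) $\Phi_k(B_{k+1})\subset B_k$;

(c) any two elements of $B_{k+1}$ agree on $\{\tau_k=\tau_{k+1}\}$.

\noindent Then there is a pair $(X,Z)$ which, for every $k$, is on $[0,\tau_k]$ the solution of Lemma \ref{loc} with a terminal value in $B_k$.
\end{lem}

\begin{proof}
Consider all sequences $(C_k)$ of nonempty, closed, convex, decomposable sets $C_k\subset B_k$ with $\Phi_k(C_{k+1})\subset C_k$, ordered by termwise inclusion. The sequence $(B_k)$ is one of them. By (a) each $C_k$ is weakly compact, so the termwise intersection of a chain is again such a sequence. Zorn's lemma gives a minimal sequence $(C_k)$.

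Let $C_k'\subset C_k$ be the closure of $\Phi_k(C_{k+1})$. By Lemma \ref{conv} it is convex and decomposable, and $\Phi_k(C'_{k+1})\subset\Phi_k(C_{k+1})\subset C'_k$. Minimality forces $C_k'=C_k$. In other words, $\Phi_k(C_{k+1})$ is dense in $C_k$ for every $k$.

By \eqref{stab}, $\Phi_k$ is Lipschitz on $B_{k+1}$ for the $L^2$ norms, with a constant $L_k\ge1$. Choose $\zeta_0\in C_0$ and then, successively, $\zeta_{n+1}\in C_{n+1}$ with
$$\|\Phi_n(\zeta_{n+1})-\zeta_n\|_{L^2}\le2^{-n}(L_0\cdots L_n)^{-1}.$$
For $n>k$ put $\eta_k^n=\Phi_k\circ\dots\circ\Phi_{n-1}(\zeta_n)\in C_k$. Then $\|\eta_k^{n+1}-\eta_k^n\|_{L^2}\le2^{-n}$. So $\eta_k^n$ converges to some $\eta_k\in C_k$, and $\eta_k=\Phi_k(\eta_{k+1})$ by continuity. By the uniqueness in Lemma \ref{loc}, the solutions on $[0,\tau_k]$ with terminal values $\eta_k$ extend one another.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
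{[Existence].} For $k\ge0$ let $\tau_k=\inf\{t:\Lambda_t\ge\Lambda_0+k\}\wedge T$. As $\Lambda_t$ is continuous, we have $\Lambda_{\tau_k}\le\Lambda_0+k$ and $\{\tau_k=\tau_{k+1}\}=\{\tau_k=T\}$, and almost surely $\tau_k=T$ for all large $k$. Put
$$B_k=\big\{\zeta\in L^2(\F_{\tau_k};H):\ \Psi_{\tau_k}(\zeta)\le\Lambda_{\tau_k},\ \ \zeta=\xi\text{ on }\{\tau_k=T\}\big\}.$$
These sets are closed, convex and decomposable, and they satisfy (a) and (c). The variable $\Psi_{\tau_k}(0)$ is $\F_{\tau_k}$-measurable and at most $\Lambda$, hence at most $\Lambda_{\tau_k}$. So $\xi1_{\{\tau_k=T\}}\in B_k$. For $\zeta\in B_{k+1}$, the process $\Gamma$ of Lemma \ref{loc} satisfies $\Gamma_t\le\Lambda_{t\wedge\tau_{k+1}}$ by optional stopping. Thus \eqref{apr} gives (b).

The pair $(X,Z)$ of Lemma \ref{glue} is defined on all of $[0,T]$ and has $X_T=\xi$, because $\tau_k=T$ eventually. By \eqref{apr} it is an admissible solution. The estimate \eqref{est} follows from \eqref{apr}, monotone convergence, and Doob's inequality in $L^{p/q}$ for the martingale $\Lambda_t^q$.

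\medskip
[Uniqueness]. Let $(X,Z)$ be admissible, let $(X',Z')$ be a second solution in the class under consideration, and put $D=X'-X$. In both cases $D^*=\sup_t\|D_t\|_H\in L^r$ for some $r>1$. Fix $\gamma\in(1,r\wedge2)$ and let $c$ be as in Lemma \ref{diff}. Put
$$\theta_n=\inf\{t\le T:\Lambda_t\ge\lambda_n+1\}\quad(\inf\emptyset=\infty),\qquad\kappa_n=\kappa(\lambda_n+1).$$
We have $\Lambda_t\le\lambda_n+E[\Lambda^q1_{\{\Lambda>\lambda_n\}}|\F_t]^{1/q}$. The inequalities of Doob and H\"older therefore give
$$P(\theta_n\le T)\le E[\Lambda^q1_{\{\Lambda>\lambda_n\}}]\le(E\Lambda^p)^{q/p}\,2^{-n(1-q/p)}.$$
By H\"older's inequality again, $E[(D^*)^\gamma1_{\{\theta_n\le T\}}]\le Ce^{-2\alpha n}$ for some $C,\alpha>0$.

Let $u_n(t)=E[\|D_t\|_H^\gamma1_{\{\theta_n>t\}}]$, so that $u_n\le u_{n+1}$ and $u_n(T)=0$. Apply Lemma \ref{diff} on $[0,\theta_n\wedge T]$ and integrate over $\{\theta_n>s\}$. For $s\le t$ this yields
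\begin{equation}\label{step}
u_n(s)\le e^{c\kappa_n(t-s)}\big(u_{n+1}(t)+Ce^{-2\alpha n}\big).
\end{equation}
Fix $t$ and $n$. Define $t_n=t$ and $t_{j+1}=T\wedge(t_j+\alpha/(c\kappa_j))$ for $j\ge n$. By \eqref{osg}, $t_j=T$ after finitely many steps. Iterating \eqref{step}, we find
$$u_n(t)\le C\sum_{j\ge n}e^{\alpha(j-n+1)}e^{-2\alpha j}\le C'e^{-2\alpha n}.$$
Letting $n\to\infty$ gives $D_t=0$ a.s. Hence $X=X'$ and $Z=Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
{[Nonexistence].} For $n\ge1$ let $E_n=\R^{4n^4}$, with Euclidean norm $|\cdot|$ and shift $S(y_1,y_2,\dots)=(0,y_1,y_2,\dots)$. Let $V$ be the Hilbert sum of the $E_n$, and let $H$ be its completion for $\|v\|_H^2=\sum_{n,j}n^{-4j}v_{n,j}^2$. Then (H0) holds, and $L_2(U,V)=V$. Define
$$A(v,\phi)=\big(2\eps nS\phi_n-\eps n^2v_n\big)_{n\ge1}.$$
On $E_n$ we have $\|Sy\|_H\le n^{-2}\|y\|_H$ and $\|y\|_H\le n^{-2}|y|$. So $A$ is bounded from $V\times V$ to $H$, and (H2$'$) holds with $\kappa=1$. Condition (H3) follows from $2\eps n|\phi_n||v_n|-\eps n^2|v_n|^2\le\eps|\phi_n|^2$.

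Let $u_n\in E_n$ be the unit vector with all entries $1/(2n^2)$. Put
$$\eta^n_t=e^{nW_t-qn^2t/2},\qquad X^n_t=\eta_t^n\,e^{-2\eps n^2(1-t)(I-S)}u_n,\qquad Z^n=nX^n .$$
Since $d\eta^n=n\eta^ndW-\eps n^2\eta^ndt$, the pair $(X^n,Z^n)$ solves the equation in $E_n$ with terminal value $\eta_1^nu_n$. The semigroup $e^{-s(I-S)}$ is contractive, so
$$|X_0^n-u_n|\le2\eps n^2|(I-S)u_n|=\eps<\tfrac12 .$$
Moreover $\|\eta_1^n\|_{L^p}=e^{-(q-p)n^2/2}$. Hence $\xi=\sum_n\eta_1^nu_n$ lies in $L^p(\Omega;V)$ for all $p<q$. Suppose that $X$ is a solution with $E\sup_t\|X_t\|_H^r<\infty$, $r>1$. By Lemma \ref{diff}, applied in $E_n$, its $n$-th component is $X^n$. Then $\|X_0\|_V^2=\sum_n|X_0^n|^2=\infty$, a contradiction.

\medskip
[Nonuniqueness]. Let $k_n=\kappa(\lambda_n-2)\wedge n^2$, and choose $n_0$ with $\sum_{n\ge n_0}(4\log2)/k_n<1$. Divide $[0,1)$ into consecutive intervals $I_1,J_1,I_2,J_2,\dots$ such that $|I_n|>0$, $J_n=\emptyset$ for $n<n_0$, and $|J_n|=(4\log2)/k_n$ for $n\ge n_0$.

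Let $d_n$ be the indicator of the event that the increment of $W$ over $I_n$ is positive, and let $G_n=\{d_1=\dots=d_n=0\}$. As $\sum_n2^{-n}d_n$ is uniformly distributed, the variable
$$\Lambda=\inf\Big\{r:\mu((r,\infty))\le\sum_n2^{-n}d_n\Big\}$$
has law $\mu$, and $\Lambda\ge\lambda_n$ on $G_n$. Identify $\R^3$ with $\R\times\mathbb C$. Put $\eta=(\Lambda^2-3)^{1/2}\ge\Lambda-1$ and $\xi=(\eta,0)$, so that indeed $\Psi_1(\xi)=\Lambda$. The martingale $m_t=E[\eta|\F_t]$ satisfies $m_t\ge\lambda_n-1$ on $G_n$ for $t\in J_n$.

For $t\in J_n$ let $(a_t,b_t)=(k_n/2,0)$ in the first variant of the theorem, and $(a_t,b_t)=(0,k_n^{1/2})$ in the second. Let $\pi$ be the projection of $\mathbb C$ onto the disc $\{|y|\le\frac12\}$, and let
$$\chi_n(v)=\Big(1-\mathrm{dist}\big(v,[\lambda_n-1,\infty)\times\{|y|\le\tfrac12\}\big)\Big)^+.$$
For $v=(m,y)$ and $\phi=(z',z)$ define
$$A(t,v,\phi)=\big(0,\ \chi_n(v)\,\pi(a_ty+ib_tz)\big),\qquad t\in J_n .$$
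Outside $\bigcup J_n$ set $a=b=0$ and $A=0$. Then $|A|\le\frac12$ and $\<A,v\>\le\frac34$. For $t\in J_n$,
$$|A(t,v_1,\phi_1)-A(t,v_2,\phi_2)|\le\tfrac12|v_1-v_2|+\chi_n(v_2)\big(a_t|v_1-v_2|+b_t|\phi_1-\phi_2|\big).$$
If $\chi_n(v_2)>0$, then $|v_2|\ge\lambda_n-2$, so $k_n\le\kappa(|v_2|)$. This verifies all the required properties of $A$.

Put $N_t=2^nP(G_n|\F_t)$ for $t\in I_n\cup J_n$. This is a continuous martingale on $[0,1)$ with $N_0=1$, and $N=2^n1_{G_n}$ on $J_n$. For $y_0\in[0,4^{-n_0-1}]$ let
$$Y_t=y_0N_t\exp\Big(-i\int_0^tb_sdW_s-\int_0^t\big(a_s+\tfrac12b_s^2\big)ds\Big).$$
Over each nonempty $J_n$ the modulus of the exponential is divided by $4$. So $|Y_t|\le2^{-n-2}$ on $I_n\cup J_n$, and $Y_t\to0$ as $t\to1$. On $I_n$ the process $Y$ has no drift. On $J_n$,
$$dY=-(aY+ibz)dt+z\,dW,\qquad z=-ibY,$$
and $|aY+ibz|\le n^22^{-n-2}\le\frac12$. Also, for $t\in J_n$ we have $\chi_n(m_t,Y_t)=1$ on $G_n$, and $Y_t=z_t=0$ off $G_n$. Thus $X=(m,Y)$ satisfies the equation on $[0,1)$.

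As $Y$ and $A$ are bounded, the martingale part of $Y$ is bounded. Hence $X$ gives a solution on $[0,1]$ with terminal value $\xi$, and taking conditional expectations yields $|Y_t|\le(1-t)/2$. By Jensen's inequality,
$$\Psi_t(X_t)^2=1+m_t^2+|Y_t|^2+2t\le3+m_t^2\le\Lambda_t^2 .$$
So every choice of $y_0$ gives an admissible solution, and $Y_0=y_0$.
\end{proof}

\section{Applications}

Theorem \ref{main} applies to every model that satisfies the assumptions of \cite{LZ20}; see Section 3 of that paper for curve shortening, $p$-Laplace, fast diffusion and Burgers type equations. We add three examples. In the first two, $\eps>0$ can be taken arbitrarily small, so all exponents $p>1$ are allowed.

\subsection{BSDEs with locally Lipschitz coefficients}

\begin{exa}
Let $V=H$ be $\R^d$ or a separable Hilbert space. Suppose that $A(\cdot,0,0)$ is bounded, that for each $R$ the map $A(t,\cdot,\cdot)$ is Lipschitz on $\{\|v\|_H\le R\}\times L_2(U,H)$ uniformly in $(t,\omega)$, and that
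$$\<A(t,v,\phi),v\>\le L\big(1+\|v\|_H^2+\|v\|_H\|\phi\|_H\big).$$
Then for every $p>1$ and $\xi\in L^p(\F_T;H)$, equation \eqref{eq} has a solution for which the left side of \eqref{est} is finite.
\end{exa}

\begin{proof}
Choose $\eps>0$ with $1+2\eps<p\wedge2$. Then (H3) holds with $f=L$ and $K=L+L^2/(4\eps)$. The other assumptions are immediate.
\end{proof}

\subsection{Backward stochastic 2D and tamed 3D Navier-Stokes equations}

Let $H$ be the space of divergence free fields in $L^2(\mathbb T^d;\R^d)$, $d\in\{2,3\}$, with Leray projection $\mathcal P$. Let $V=H\cap W^{1,2}$, with $\|v\|_V^2=\|v\|_{L^2}^2+\|\nabla v\|_{L^2}^2$. Consider
\begin{equation}\label{ns}
A(t,v,\phi)=\Delta v-\mathcal P\big[(v\cdot\nabla)v+g(|v|^2)v\big]+h(t,v,\phi).
\end{equation}
For $d=2$ we take $g=0$. For $d=3$ we take a taming function $g\in C^1$ with $0\le g'\le C$ and $g(r)\ge(r-N)^+$ for some $N>0$. The force $h$ is predictable and $V$-valued, with
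\begin{align*}
\|h(t,v,\phi)\|_V&\le L(1+\|v\|_V+\|\phi\|_V),\\
\|h(t,v_1,\phi_1)-h(t,v_2,\phi_2)\|_H&\le L(\|v_1-v_2\|_H+\|\phi_1-\phi_2\|_H).
\end{align*}

\begin{exa}\label{exns}
For every $p>1$ and $\xi\in L^p(\F_T;V)$, equation \eqref{eq} with drift \eqref{ns} has a solution for which the left side of \eqref{est} is finite. It is unique in this class if, for some $\delta>0$,
$$E\exp\big(\delta\|\xi\|_V^a/\log(e+\|\xi\|_V)\big)<\infty,\qquad a=4/(4-d).$$
For $d=2$ this includes all $V$-valued Gaussian terminal values, by Fernique's theorem.
\end{exa}

\begin{proof}
The Fourier basis gives (H0). Conditions (H1) and (H4) follow from $V\subset L^6$. The map $v\mapsto g(|v|^2)v$ is monotone, being the gradient of a convex function. For $w=v_1-v_2$, the convection term contributes to \eqref{mon} at most
$$|\<(w\cdot\nabla)v_2,w\>|\le C\|v_2\|_V\|w\|_H^{2-d/2}\|w\|_V^{d/2}\le\|w\|_V^2+C\|v_2\|_V^a\|w\|_H^2 .$$
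So (H2$'$) holds with $\kappa(r)=C(1+r)^a$.

For $v\in H_n$ we have $\<P_n(A-h),v\>_V=\<A-h,v-\Delta v\>$. If $d=2$ this is nonpositive, since $\<(v\cdot\nabla)v,\Delta v\>=0$ on the torus \cite[Lemma 3.1]{T95}. If $d=3$, then as in \cite{RZ09} it is at most
$$-\|\Delta v\|_{L^2}^2+\|\Delta v\|_{L^2}\big\||v||\nabla v|\big\|_{L^2}-\int g(|v|^2)|\nabla v|^2dx\le N\|v\|_V^2 .$$
Thus (H3) holds for every $\eps>0$, with constant $f$. Now apply Theorem \ref{main} and Remark \ref{rem}(3).
\end{proof}

\subsection{The 2D Navier-Stokes equation with finite energy data}

Lemma \ref{glue} also applies to terminal values outside $V$. We claim only existence here.

\begin{exa}
Let $d=2$, $h=0$ and $\xi\in L^2(\F_T;H)$. There is a predictable pair $(X,Z)$ which satisfies \eqref{eq} in $V^*$ with drift \eqref{ns}, such that $X\in C([0,T];H)$ a.s.\ and
$$\|X_t\|_H^2\le E\big[\|\xi\|_H^2\big|\F_t\big],\qquad E\int_0^T\big(2\|\nabla X_t\|_{L^2}^2+\|Z_t\|_H^2\big)dt\le E\|\xi\|_H^2 .$$
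\end{exa}

\begin{proof}
Here $A=A(v)$, and we may take $f=K=\eps=0$. Let $\|\cdot\|_{-3}$ be the norm of $W^{-3,2}$. Since $W^{2,2}\subset L^\infty$, there is $C_0\ge1$ with $\|A(v)\|_{-3}\le C_0(1+\|v\|_H^2)$. Put
$$\xi_t=E[\xi|\F_t],\qquad M_t=E[1+\|\xi\|_H^2|\F_t],\qquad\Theta_t(v)=1+\|v\|_H^2+2(T-t)\|\nabla v\|_{L^2}^2 .$$
The stopping times $\tau_k=\inf\{t:M_t\ge M_0+k\}\wedge(1-2^{-k})T$ increase strictly to $T$. Let $B_k$ consist of all $\zeta\in L^2(\F_{\tau_k};H)$ such that, at $t=\tau_k$,
\begin{equation}\label{tube}
\Theta_t(\zeta)\le M_t,\qquad\|\zeta-\xi_t\|_{-3}\le C_0(T-t)M_t .
\end{equation}
These sets are closed, convex and decomposable, and they satisfy (a) and (c) of Lemma \ref{glue}. They contain $e^{(T-\tau_k)\Delta}\xi_{\tau_k}$, because $(1+x)e^{-x}\le1$ and $1-e^{-x}\le x$.

Let $X$ be the solution on $[0,\tau_k]$ with terminal value $\zeta\in B_k$. We check that $X_t$ satisfies \eqref{tube} for all $t\le\tau_k$, which gives (b). For the approximations in Lemma \ref{loc}, the drift of $\Theta_t(X^N_t)$ is
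$$\|Z^N\|_H^2+2(T-t)\big(2\|\Delta X^N\|_H^2+\|Z^N\|_V^2-\|Z^N\|_H^2\big)\ge0.$$
So $\Theta_t(X_t^N)\le M_t$, and this convex bound passes to the limit as before. Further,
\begin{align*}
\|X_t-\xi_t\|_{-3}&=\Big\|E\Big[\zeta-\xi_{\tau_k}+\int_t^{\tau_k}A(X_s)ds\,\Big|\,\F_t\Big]\Big\|_{-3}\\
&\le C_0E\Big[(T-\tau_k)M_{\tau_k}+\int_t^{\tau_k}M_sds\,\Big|\,\F_t\Big]=C_0(T-t)M_t .
\end{align*}
Lemma \ref{glue} now gives $(X,Z)$ on $[0,T)$ such that $X_t$ satisfies \eqref{tube} for all $t<T$. As $t\to T$, almost surely $X_t\to\xi$ in $W^{-3,2}$ and $\limsup\|X_t\|_H\le\|\xi\|_H$. Hence $X_t\to\xi$ in $H$. It\^o's formula on $[0,\tau_k]$ and $E\|X_{\tau_k}\|_H^2\le E\|\xi\|_H^2$ give the energy estimate. Finally $\|A(v)\|_{V^*}\le C(1+\|v\|_H)\|v\|_V$, so the equation extends to $[0,T]$.
\end{proof}

\end{document}
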